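\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda_0}
\newcommand{\hQ}{\widehat Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\E}{\mathsf E}
\newcommand{\jj}{\mathsf j}
\newcommand{\DD}{\mathsf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Vertex operators, the monopole formula and blowup equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Coulomb branch of the framed affine quiver of type $ADE$ is a model for the moduli space of instantons on $\bC^2$. We prove that the characters of these Coulomb branches satisfy the K-theoretic blowup equations of Nakajima and Yoshioka. Hence the monopole formula and the Keller--Song recursion give the same Nekrasov partition function for all instanton numbers, in types $D$ and $E$ as well as in type $A$. We also find all poles and residues of this function. The proof reads the monopole formula as a character of products of lattice vertex operators and extends it to all weights of the basic representation.
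\end{abstract}

\maketitle

\section*{Introduction}
Fix a simply-laced simple complex Lie algebra $\mathfrak g$, with root lattice $Q$, Coxeter number $h$ and group $G$. The K-theoretic Nekrasov partition function of pure gauge theory is a series $Z=\sum_n\fq^nZ_n(t_1,t_2;z)$. Its $n$-th coefficient is meant to count functions on the moduli space of framed $G$-instantons of charge $n$ on $\bC^2$. For $G=SL_N$ this space has a smooth ADHM resolution. Nakajima and Yoshioka used it to prove the blowup equations, which are bilinear relations for $Z$ involving a sum over $Q$ \cite{NY1,NY2}. They conjectured such relations for other groups, and Keller and Song \cite{KS} turned the K-theoretic version into a recursion for exceptional instantons.

In type $E$ there is no ADHM description. A closed formula covering all types was proposed by Cremonesi, Ferlito, Hanany and Mekareeya \cite{CFHM}. It is the monopole formula \cite{CHZ} of the framed affine quiver, that is, the character of the coordinate ring of the Coulomb branch of \cite{BFN}. There are thus two expressions for $Z$, one closed and one recursive. In type $A$ they agree by \cite{NY2} and \cite{NT}. In types $D$ and $E$, as far as we know, they have been compared only for small $n$.

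Our goal is to prove that they always agree. We define $Z_n$ by the monopole formula and show that for $0\le d\le h$
\[
Z_n(t_1,t_2;z)=\sum_{\substack{k\in Q,\ n_1,n_2\ge0\\ (k,k)/2+n_1+n_2=n}}
\frac{Z_{n_1}(t_1,t_2/t_1;zt_1^k)\,Z_{n_2}(t_1/t_2,t_2;zt_2^k)}
{\bigl(z^k(t_1t_2)^{(k,k)/2}t_1^{n_1}t_2^{n_2}\bigr)^d\,\E(N_k(z))},
\]
where $\E(N_k(z))$ is the product of Nakajima and Yoshioka (see \eqref{Nk}). Along the way we show that $Z_n$ has only simple poles in $z$, located at $z^\al t_1^rt_2^s=1$ with $\al$ a root and $r,s\ge1$. The residue is an explicit multiple of $Z_{n-rs}$. Relations of this kind go back to Zamolodchikov \cite{Z}; for $SU(N)$ see \cite{SB}.

Our theorems are about Coulomb branches. In types $D$ and $E$ these are expected to be isomorphic to the Uhlenbeck spaces, and we neither prove nor use this. For the Uhlenbeck spaces themselves, our result shows that the blowup conjecture and the conjecture of \cite{CFHM} are equivalent.

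Feigin and Makedonskyi \cite{FM} recover a coordinate ring from a level one lattice vertex algebra. A product of vertex operators, stripped of its singular factor, is a commutative product, and the component of weight $\lambda$ starts at conformal weight $(\lambda,\lambda)/2$. Similar products exist for the affine root lattice. The monopole formula can be read as a pairing of two characters of such products. The pairing makes sense for every weight of the basic representation, and the whole family has an affine Weyl group symmetry. This symmetry moves each pole of $Z_n$ to a simple root, where it can be computed.

Several ingredients have predecessors. The series $J$ below is the solution of the fermionic recursion of \cite{FFJMM,BF}. The counting in Section \ref{vertex} is the quasi-particle counting of \cite{G}. Our rank one computation is close to the difference operators of \cite{DK}, and the Weyl group symmetry has a geometric counterpart in finite type \cite{KP}. A different use of level one modules for the blowup equations of $SL_2$ appears in \cite{BFL}.

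Section \ref{notation} fixes notation and states the theorems. Section \ref{vertex} rewrites the monopole formula, and Section \ref{strategy} outlines the proofs. We establish the symmetry in Section \ref{symmetry}, compute the poles in Section \ref{poles}, and prove the blowup equations in Section \ref{blowup}.

\section{Affine roots, the monopole formula and blowup equations}\label{notation}

\subsection{Roots and tori}
Let $\Delta\supset\Delta_+$ be the roots and positive roots of $\mathfrak g$, let $\rho$ be half the sum of $\Delta_+$, and let $W$ be the Weyl group. We write $\be^2=(\be,\be)$ and normalize roots to have square $2$. The affine root lattice $\hQ=Q\oplus\bZ\delta$ has simple roots $\al_i$, $i\in I\ni0$, and positive cone $\hQ_+$. We write $\be=\sum\be^i\al_i$, and $\be'\le\be$ if $\be-\be'\in\hQ_+$. The real roots are $\al+m\delta$ with $\al\in\Delta$, $m\in\bZ$.

The basic weight $\La$ satisfies $(\La,\al_i)=\delta_{i0}$ and $\La^2=0$. For a weight $\mu$ put $\mu_i=(\mu,\al_i)$. The affine Weyl group $W^a$ contains the reflections $\sigma_i$, $\sigma_\al$ and the translations $\tau_k$, $k\in Q$, with
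\[
\tau_k\La=\La+k-\tfrac12k^2\delta,\qquad \tau_k\be=\be-(\be,k)\delta\quad(\be\in\hQ).
\]

Let $T$ and $\widehat T$ be the tori with character lattices $Q$ and $\hQ$. Their points are denoted by $z$ and $y$, and $y_i=y^{\al_i}$. For a scalar $c$ and a weight $\nu$, the point $c^\nu$ is given by $\be\mapsto c^{(\nu,\be)}$. We write $y=(t_1,z)$ if $y^\delta=t_1$ and $y|_Q=z$. Then $\tau_k(t_1,z)=(t_1,zt_1^k)$.

Throughout, $q=t_1t_2$ and $(a)_n=\prod_{j=0}^{n-1}(1-aq^j)$. We put $(q)_\be=\prod_i(q)_{\be^i}$ and $(x)_\infty=\prod_i(x_i)_\infty$, so that $1/(x)_\infty=\sum_{\be\in\hQ_+}x^\be/(q)_\be$. If $\chi=\sum n_uu$ is a finite integer combination of nontrivial characters $u$ of a torus, we set
\[
\E(\chi)=\prod_u(1-u)^{n_u}.
\]

\subsection{The monopole formula}
Consider the affine quiver with dimension vector $v=n\delta$ and a one-dimensional framing at the vertex $0$. A magnetic charge $m$ is a collection of integers $m_{i,1}\ge\dots\ge m_{i,v^i}$, $i\in I$. Put
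\[
2\deg m=\sum_{\text{edges }i-j}\ \sum_{a,b}|m_{i,a}-m_{j,b}|-2\sum_i\sum_{a<b}|m_{i,a}-m_{i,b}|+\sum_a|m_{0,a}|.
\]
With $y=(t_1,z)$, the monopole formula is
\begin{equation}\label{monopole}
Z_n(t_1,t_2;z)=\sum_m q^{\deg m}\,\bigl(yq^{-\La/2}\bigr)^{\sum m_{i,a}\al_i}\prod_{i\in I,\,j\in\bZ}\frac1{(q)_{\#\{a:\,m_{i,a}=j\}}}.
\end{equation}
We shall see that this power series in $t_1,t_2$ is the expansion of a rational function. We regard it as a function on $T$ over $\bC(t_1,t_2)$, and the word ``pole'' refers to this field. We set $Z_n=0$ for $n<0$, and $Z=\sum\fq^nZ_n$.

\subsection{The main theorems}
Define the $W$-invariant function
\[
P(t_1,t_2;z)=-\frac{t_1t_2}{(1-t_1)(1-t_2)}\sum_{\ga\in\Delta}z^\ga .
\]
We omit $t_1,t_2$ from the notation when possible. For $k\in Q$, summing geometric series gives
\begin{equation}\label{Nk}
N_k(z):=P(t_1,\tfrac{t_2}{t_1};zt_1^k)+P(\tfrac{t_1}{t_2},t_2;zt_2^k)-P(t_1,t_2;z)=\sum_{\ga\in\Delta}z^\ga\nu_{(k,\ga)},
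\end{equation}
where
\[
\nu_m=\sum_{i,j\ge1,\ i+j\le m}t_1^it_2^j\quad(m\ge0),\qquad
\nu_m=\sum_{i,j\ge0,\ i+j<-m}t_1^{-i}t_2^{-j}\quad(m<0).
\]
In both cases $\nu_m$ has $m(m-1)/2$ terms.

\begin{thm}\label{main}
For $n\ge0$ and every integer $0\le d\le h$ one has
\[
Z_n(t_1,t_2;z)=\sum_{k^2/2+n_1+n_2=n}\frac{M^{-d}}{\E(N_k(z))}\,Z_{n_1}(t_1,\tfrac{t_2}{t_1};zt_1^k)\,Z_{n_2}(\tfrac{t_1}{t_2},t_2;zt_2^k),
\]
where $M=z^k(t_1t_2)^{k^2/2}t_1^{n_1}t_2^{n_2}$.
\end{thm}

For $\al\in\Delta$ and $r,s\in\bZ$ let $D_{\al,r,s}$ be the irreducible divisor $z^\al t_1^rt_2^s=1$. Note that $D_{\al,r,s}=D_{-\al,-r,-s}$. On this divisor
\begin{equation}\label{partner}
\sigma_\al(zt_2^{s\al})=zt_1^{r\al}.
\end{equation}
For $r,s\ge1$ we define on $D_{\al,r,s}$
\[
K_{\al,r,s}:=P(zt_2^{s\al})-P(z)-1=-1+t_1t_2\sum_{\ga:\ (\ga,\al)>0}z^\ga\,
\frac{1-t_1^{r(\ga,\al)}}{1-t_1}\,\frac{1-t_2^{s(\ga,\al)}}{1-t_2}.
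\]
The second expression is obtained by grouping $\ga$ with $\sigma_\al\ga$. The trivial character occurs once in the sum, for $\ga=\al$. Hence $\E(K_{\al,r,s})$ is defined and nonzero.

\begin{thm}\label{res}
The series $Z$ has the following properties.
\begin{itemize}
\item[(Z1)] $Z$ is $W$-invariant.
\item[(Z2)] $Z(z\xi^\rho)\to1$ coefficientwise as $\xi\to0$.
\item[(Z3)] The coefficients of $Z$ have at most simple poles, all of them among the divisors $D_{\al,r,s}$ with $r,s\ge1$. On such a divisor
\[
(1-z^\al t_1^rt_2^s)\,Z(z)=\frac{\fq^{rs}}{\E(K_{\al,r,s})}\,Z(zt_2^{s\al}).
\]
\end{itemize}
\end{thm}

The point $zt_2^{s\al}$ lies on $D_{\al,r,-s}$, which is not a pole.

\section{Characters of products of vertex operators}\label{vertex}

\subsection{Monopoles as vertex operators}
Take the lattice vertex algebra of a sum of sufficiently many copies of $\hQ\oplus\bZ\La$. Let $\al_{i,m}=(\al_i,\dots,\al_i,0,\dots)$, with $m\ge1$ nonzero entries. For vectors $\lambda_1,\dots,\lambda_l$ of this form, consider the product used in \cite{FM}:
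\[
\prod_{a<b}(\zeta_a-\zeta_b)^{-(\lambda_a,\lambda_b)}\prod_aY(e^{\lambda_a},\zeta_a)|0\rangle
=\pm\exp\Bigl(\sum_a\sum_{j>0}\frac{\lambda_a(-j)}{j}\zeta_a^j\Bigr)e^{\sum\lambda_a}.
\]
The vectors $\al_{i,m}$ are linearly independent. Therefore the matrix elements of this series are all the polynomials that are symmetric in each group of variables with the same $\lambda_a$.

Write $\sum\lambda_a=(\be_1,\be_2,\dots)$. Then $\be_1\ge\be_2\ge\cdots$ and $\be_j=0$ for large $j$; we call such a sequence a \emph{chain}. The vector $\al_{i,m}$ occurs $\be_m^i-\be^i_{m+1}$ times. So the span of the coefficients of the product has character
\[
\prod_{j\ge1}\frac{q^{\be_j^2/2}}{(q)_{\be_j-\be_{j+1}}}.
\]

To sum these characters, put $u_\be=u_\be(y)=q^{\be^2/2}y^\be$ and define an operator on power series in the $x_i$ by
\[
\cD_y\,x^\be=\frac{u_\be\,x^\be}{(x)_\infty}.
\]
Translation by a lattice vector acts as
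\begin{equation}\label{shift}
\cD_y(x^\be f)=u_\be(y)\,x^\be\,\cD_{yq^\be}f .
\end{equation}
Let $J(x,y)=\sum J_\be(y)x^\be$ be the fixed vector of $\cD_y$ with $J_0=1$. It is determined by
\begin{equation}\label{rec}
(1-u_\be)J_\be=\sum_{\be'<\be}\frac{u_{\be'}J_{\be'}}{(q)_{\be-\be'}}.
\end{equation}
Thus $J_\be$ is rational in $y$, and its denominator is a product of factors $1-u_{\be'}$ with $0<\be'\le\be$. Expanding these factors as geometric series gives
\begin{equation}\label{chains}
(x)_\infty J(x,y)=\sum_{\text{chains}}x^{\be_1}\prod_{j\ge1}\frac{u_{\be_j}}{(q)_{\be_j-\be_{j+1}}}.
\end{equation}
For $\mu\in\La+\hQ$ we define a rational function on $\widehat T$ over $\bC(q)$ by
\[
H_\mu(y)=[x^{\La-\mu}]\ (x)_\infty\,J(x,y)\,J(x,q^\mu/y),
\]
where the brackets extract a coefficient.

\begin{lem}\label{ZH}
One has $Z_n(t_1,t_2;z)=H_{\La-n\delta}(t_1,z)$ and $Z_n(t_1,t_2;z)=Z_n(t_2,t_1;z^{-1})$.
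\end{lem}
\begin{proof}
Encode a charge $m$ by two chains, $\be_j^i=\#\{a:m_{i,a}\ge j\}$ and $\ga_j^i=\#\{a:m_{i,a}\le-j\}$. The only constraint is $\be_1+\ga_1\le n\delta$. The cut between $j-1$ and $j$ contributes $-(\be_j,n\delta-\be_j)+(\La,\be_j)$ to $2\deg m$, and the negative cuts are similar. Hence
\[
2\deg m=\sum_{j\ge1}\bigl(\be_j^2+\ga_j^2+(\La,\be_j+\ga_j)\bigr).
\]
With $\tilde y=q^{\La}/y=(t_2,z^{-1})$, the term of \eqref{monopole} becomes
\[
\frac1{(q)_{n\delta-\be_1-\ga_1}}\prod_{j\ge1}\frac{u_{\be_j}(y)\,u_{\ga_j}(\tilde y)}{(q)_{\be_j-\be_{j+1}}(q)_{\ga_j-\ga_{j+1}}}.
\]
For $0\ne\be\in\hQ_+$ both $u_\be(y)$ and $u_\be(\tilde y)$ have positive degree in $t_1,t_2$. So \eqref{chains} applies and gives the first claim. Exchanging $y$ and $\tilde y$ gives the second.
\end{proof}

\subsection{Rank one}
In one variable $x$ the operator is $\DD_Yx^e=q^{e^2}Y^ex^e/(x)_\infty$. By the limiting case of the $q$-Chu--Vandermonde identity, its fixed vector is
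\[
\jj(x,Y)=\sum_{e\ge0}\jj_e(Y)x^e,\qquad \jj_e(Y)=\frac1{(q)_e(qY)_e}.
\]
In particular $J_{e\al_i}(y)=\jj_e(y_i)$. Put
\[
B(Y)=\frac1{(1-qY)(1-Y^{-1})},\qquad\text{so that}\quad B(1/Y)=B(Y/q).
\]

\begin{lem}\label{rankone}
(a) $\jj(x,Y)=\jj(x,Y/q)+B(Y)\,x\,\jj(x,qY)$.

(b) If $YY'=q^{-2e}$, then $[x^e]\,(x)_\infty\,\jj(x,Y)\,\jj(x,Y')=\delta_{e,0}$.
\end{lem}
\begin{proof}
After division by $\jj_e(Y)$, the coefficient of $x^e$ in (a) reads
\[
1=\frac{1-q^eY}{1-Y}-\frac{Y(1-q^e)}{1-Y}.
\]
For (b) we may assume $e>0$. Call the coefficient $C$, and use $(x)_\infty\jj(x,Y)=\sum q^{f^2}Y^f\jj_f(Y)x^f$ on each of the two factors in turn:
\[
C=\sum_fq^{f^2}Y^f\jj_f(Y)\jj_{e-f}(Y')=\sum_fq^{(e-f)^2}Y'^{\,e-f}\jj_f(Y)\jj_{e-f}(Y').
\]
The second sum is $q^{-e^2}Y^{-e}$ times the first. Hence $C=0$.
\end{proof}

\section{The strategy}\label{strategy}
Both theorems rest on a uniqueness statement.

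\begin{lem}\label{unique}
At most one series $F=\sum_{n\ge0}\fq^nF_n$ of rational functions satisfies (Z1)--(Z3).
\end{lem}
\begin{proof}
Suppose that two such series agree below degree $n$. By (Z3), the difference of their $n$-th coefficients has no poles, so it is a Laurent polynomial in $z$. By (Z2) each of its monomials $z^\be$ has $(\be,\rho)>0$. By (Z1) the set of these $\be$ is $W$-stable. The sum of a $W$-orbit is zero, so the set is empty.
\end{proof}

The remaining steps are as follows.
\begin{itemize}
\item We show that, up to an explicit factor, $H_\mu(y)$ is invariant under the simultaneous action of $W^a$ on $\mu$ and $y$.
\item We use this to carry each pole of $Z_n$ to a simple root, and obtain Theorem \ref{res}.
\item We check (Z1)--(Z3) for the right hand side of Theorem \ref{main}.
\end{itemize}

\section{The affine Weyl group symmetry}\label{symmetry}

\subsection{Reflection in rank one}
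For $p\in\bZ$ define $\Phi_p(Y)$ by $\Phi_0=1$ and $\Phi_{p+1}(Y)=\Phi_p(Y)B(Yq^p)$. For a partition $b=(b_1\ge\dots\ge b_l)$ put
\[
F_b(x,Y)=\DD_{Yq^{-b_1}}\cdots\DD_{Yq^{-b_l}}\,\jj(x,Y).
\]

\begin{lem}\label{reflect}
Let $b,c$ be partitions and let $\ell\ge b_1+c_1$ and $e$ be integers. Put
\[
S_e(Y,Y')=[x^e]\,(x)_\infty F_b(x,Y)F_c(x,Y').
\]
If $YY'=q^{\ell-2e}$, then
\[
S_e(Y,Y')=Y^{|b|}\,Y'^{\,|c|}\,\Phi_{2e-\ell}(Y)\,S_{\ell-e}(1/Y,1/Y').
\]
\end{lem}
\begin{proof}
Write $\ell=\ell_1+\ell_2$ with $\ell_1\ge b_1$ and $\ell_2\ge c_1$. Consider paths $\pi=(0=\pi_0,\pi_1,\dots,\pi_{\ell_1})$ with steps $\pm1$. They play the role of the products of the operators $Y(e^{\pm\omega},\zeta)$ that span the filtration of \cite{FM} for $\mathfrak{sl}_2$. Let $f_a=(a+\pi_a)/2$ be the number of up steps among the first $a$ steps.

Apply Lemma \ref{rankone}(a) to $\jj(x,Y)$ a total of $\ell_1$ times. After the $a$-th application, apply the operators $\DD_{Yq^{-b_j}}$ with $b_j=a$. At that moment each term is a multiple of some $x^f\jj(x,Yq^{2f-a})$. By \eqref{shift} this is an eigenvector of $\DD_{Yq^{-a}}$ with eigenvalue $q^{-f(a-f)}Y^f$. We obtain
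\[
F_b(x,Y)=\sum_\pi\Pi_b(\pi,Y)\,x^{f_{\ell_1}}\,\jj(x,Yq^{\pi_{\ell_1}}),
\]
where
\[
\Pi_b(\pi,Y)=\prod_{a:\ \pi_a>\pi_{a-1}}B(Yq^{\pi_{a-1}})\ \prod_jq^{-f_{b_j}(b_j-f_{b_j})}\,Y^{f_{b_j}}.
\]

Replacing $(\pi,Y)$ by $(-\pi,1/Y)$ replaces $f_a$ by $a-f_a$, so it divides the second product by $Y^{|b|}$. The first product becomes the product of $B(Yq^{\pi_a})$ over the down steps of $\pi$. The ratio of the two first products telescopes. Thus, for a path ending at $p$,
\begin{equation}\label{flip}
\Pi_b(\pi,Y)=Y^{|b|}\,\Phi_p(Y)\,\Pi_b(-\pi,1/Y).
\end{equation}

Expand $F_c$ in the same way over paths $\pi'$ of length $\ell_2$, ending at $p'$. If $\pi$ and $\pi'$ have $f$ up steps in total, then $Yq^p\cdot Y'q^{p'}=q^{-2(e-f)}$. By Lemma \ref{rankone}(b) only the pairs with $f=e$ contribute, so
\[
S_e(Y,Y')=\sum_{p+p'=2e-\ell}\Pi_b(\pi,Y)\,\Pi_c(\pi',Y').
\]
For these pairs $YY'q^{p+p'}=1$, and the identity $B(1/Y)=B(Y/q)$ gives $\Phi_{p'}(Y')=\Phi_{p'}(Yq^p)$. Hence $\Phi_p(Y)\Phi_{p'}(Y')=\Phi_{2e-\ell}(Y)$. Now apply \eqref{flip} to both paths.
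\end{proof}

\subsection{The general case}
\begin{prop}\label{simple}
For $\mu\in\La+\hQ$ and $i\in I$ one has
\[
H_\mu(y)=\Phi_{-\mu_i}(y_i)\,H_{\sigma_i\mu}(\sigma_iy).
\]
\end{prop}
\begin{proof}
Write $\La-\mu=e\al_i+v'$, where $v'$ does not involve $\al_i$. We may assume $v'\in\hQ_+$, since otherwise both sides vanish. Put $\ell=(\La-v',\al_i)=\mu_i+2e$. Passing to $\sigma_i\mu$ replaces $e$ by $\ell-e$ and keeps $v'$.

Take independent points $y,\tilde y$. Expand
\[
[x^{e\al_i+v'}]\,(x)_\infty J(x,y)J(x,\tilde y)
\]
as a power series in the $y_j,\tilde y_j$ with $j\ne i$. Its coefficients are rational in $y_i,\tilde y_i$, and each denominator is a polynomial in $y_i$ times a polynomial in $\tilde y_i$.

In \eqref{chains} write $\be_j=e_j\al_i+\be'_j$ and put $b_j=-(\be'_j,\al_i)$. Then $b$ is a partition and $\be_j^2/2=e_j^2-e_jb_j+\be_j'^2/2$. Summation over the $e_j$ therefore produces $(x_i)_\infty F_b(x_i,y_i)$. The second factor gives a chain $\ga'$ and a partition $c$ in the same way. The expansion takes the form
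\[
\sum_{\be',\ga'}\Omega(\be',\ga')\ y^{\sum\be'_j}\ \tilde y^{\sum\ga'_j}\ S_e(y_i,\tilde y_i),
\]
where $S_e$ is formed with the partitions $b,c$, and $\Omega(\be',\ga')\in\bC(q)$ does not depend on $e$. The sum runs over pairs of chains with $\be'_1+\ga'_1\le v'$, so $b_1+c_1\le\ell$.

Replacing $y,\tilde y$ by $\sigma_iy,\sigma_i\tilde y$ inverts $y_i,\tilde y_i$ and multiplies the monomial in the sum by $y_i^{|b|}\tilde y_i^{|c|}$. We can therefore apply Lemma \ref{reflect} term by term on the hypersurface $y_i\tilde y_i=q^{\mu_i}$. This gives an identity of rational functions there. No denominator vanishes identically at $\tilde y=q^\mu/y$, and this specialization is the claim.
\end{proof}

For $\mu\in\La+\hQ$ define a finite sum over positive real roots $\be$:
\[
\cN_\mu(y)=\sum_{\be>0,\ (\mu,\be)<0}\ \sum_{a=1}^{-(\mu,\be)}\bigl(q^ay^\be+q^{1-a}y^{-\be}\bigr).
\]
The sum of $y^\be$ over all positive real roots is the rational function
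\[
\Sigma(y)=\sum_{\ga\in\Delta_+}y^\ga+\frac{y^\delta}{1-y^\delta}\sum_{\ga\in\Delta}y^\ga .
\]
It satisfies $\Sigma(\sigma_iy)=\Sigma(y)-y_i+y_i^{-1}$.

\begin{cor}\label{frame}
Let $w\in W^a$, $\mu=w(\La-n\delta)$ and $y=w(t_1,z)$. Then
\begin{align}
Z_n(t_1,t_2;z)&=\E(\cN_\mu(y))\,H_\mu(y),\label{cov}\\
\cN_\mu(y)&=\frac q{1-q}\bigl(\Sigma(y)+\Sigma(q^\mu/y)\bigr)+P(t_1,t_2;z).\label{Nform}
\end{align}
In particular, (Z1) holds.
\end{cor}
\begin{proof}
For $w=1$ we have $\cN_\mu=0$, and \eqref{cov} is Lemma \ref{ZH}. Formula \eqref{Nform} follows from
\[
\Sigma(t_1,z)+\Sigma(t_2,z^{-1})=\frac{1-q}{(1-t_1)(1-t_2)}\sum_{\ga\in\Delta}z^\ga .
\]
It remains to compare $(\mu,y)$ with $(\sigma_i\mu,\sigma_iy)$, and we may assume $\mu_i\le0$. The reflection $\sigma_i$ permutes the positive roots other than $\al_i$. Hence, with $\tilde y=q^\mu/y$,
\begin{align*}
\cN_\mu(y)-\cN_{\sigma_i\mu}(\sigma_iy)&=\sum_{a=1}^{-\mu_i}\bigl(q^ay_i+q^{1-a}y_i^{-1}\bigr)\\
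&=\frac q{1-q}\bigl(y_i-y_i^{-1}+\tilde y_i-\tilde y_i^{-1}\bigr).
\end{align*}
The value of $\E$ on the first expression is $\Phi_{-\mu_i}(y_i)^{-1}$, so Proposition \ref{simple} gives \eqref{cov}. The second expression gives \eqref{Nform}. Finally, $W$ fixes $\La-n\delta$, which gives (Z1).
\end{proof}

\section{Poles and residues}\label{poles}
By \eqref{rec}, every pole of $J_\be$ or $H_\mu$ on $\widehat T$ is a component of a divisor $y^\ga=q^a$ with $0\ne\ga\in\hQ_+$. We call the line $\bQ\ga$ its \emph{direction}.

\begin{lem}\label{Jres}
The poles of $J$ of direction $\bQ\al_i$ are at most simple and lie at $y_i=q^{-s}$, $s\ge1$. On such a divisor
\[
(1-q^sy_i)\,J(x,y)=c_s\,x_i^s\,J(x,yq^{s\al_i}),\qquad c_s=\frac1{(q)_s(q^{1-s})_{s-1}}.
\]
\end{lem}
\begin{proof}
At the generic point of a divisor of direction $\bQ\al_i$, the factor $1-u_\be$ is a unit unless $\be\in\bZ\al_i$. So \eqref{rec} expresses all the $J_\be$ through the functions $J_{e\al_i}=\jj_e(y_i)$ with regular coefficients. This proves the first claim. It also shows that, on the divisor, a fixed vector of $\cD_y$ is determined by its coefficients at the powers of $x_i$.

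On $y_i=q^{-s}$ we have $u_{s\al_i}=1$. By \eqref{shift}, both sides of the formula are fixed by $\cD_y$. The right side is regular because $(yq^{s\al_i})_i=q^s$. The coefficients of $x_i^e$ agree: both vanish for $e<s$, and both equal $c_s\jj_{e-s}(q^s)$ for $e\ge s$.
\end{proof}

\begin{prop}
The series $Z$ satisfies (Z3).
\end{prop}
\begin{proof}
\emph{Location of the poles.} A pole of $Z_n$ is a pole of $H_{\La-n\delta}$ with some direction $\bQ\be\ne\bQ\delta$. Since $\E(\cN_\mu)$ is a Laurent polynomial, \eqref{cov} shows that $w\be\in\pm\hQ_+$ for all $w\in W^a$. Replace $\be$ by an element of minimal height in $\pm W^a\be\cap\hQ_+$. As $\be^2>0$, we have $(\be,\al_i)>0$ for some $i$. By minimality $\sigma_i\be\in-\hQ_+$, so $\be$ is a multiple of $\al_i$. Thus the original direction is spanned by a real root $\al+m\delta$, and we may assume $m\ge0$.

Choose $w$ with $w(\al+m\delta)=\al_i$, and let $\mu,y$ be as in Corollary \ref{frame}. Then
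\[
\mu_i=m\ge0,\qquad y_i=z^\al t_1^m .
\]
By Lemma \ref{Jres}, the factor $J(x,y)$ of $H_\mu$ can have poles in this direction only at $y_i=q^{-s}$. The factor $J(x,q^\mu/y)$ can have them only at $y_i=q^{m+s}$. Here $s\ge1$, so the two sets are disjoint and the poles are simple. They are the divisors $D_{\al,m+s,s}$ and $D_{-\al,s,m+s}$.

\emph{Residues for $r\ge s$.} Put $m=r-s$ and choose $w$ as above. Then $1-q^sy_i=1-z^\al t_1^rt_2^s$. Let $\mu'=\mu+s\al_i$ and $y'=yq^{s\al_i}$, so that $q^{\mu'}/y'=q^\mu/y$. On the divisor, Lemma \ref{Jres} gives
\[
(1-q^sy_i)H_\mu(y)=c_sH_{\mu'}(y').
\]
With $z'=zt_2^{s\al}$, the formulas for translations give
\[
\mu'=w\tau_{s\al}\bigl(\La-(n-rs)\delta\bigr),\qquad y'=w\tau_{s\al}(t_1,z').
\]
Since $\mu_i,\mu'_i\ge0$, neither $\cN_\mu(y)$ nor $\cN_{\mu'}(y')$ contains the trivial character on the divisor. So \eqref{cov} yields
\[
(1-z^\al t_1^rt_2^s)Z_n(z)=\frac{c_s\,Z_{n-rs}(z')}{\E\bigl(\cN_{\mu'}(y')-\cN_\mu(y)\bigr)}.
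\]
On the divisor $y'=\sigma_iy$, and hence $\Sigma(y')-\Sigma(y)=q^s-q^{-s}$. By \eqref{Nform},
\[
\cN_{\mu'}(y')-\cN_\mu(y)=P(z')-P(z)-\sum_{a=1-s}^{s}q^a=K_{\al,r,s}-\sum_{\substack{1-s\le a\le s\\ a\ne0}}q^a .
\]
The value of $\E$ on the last sum is $c_s^{-1}$. This proves the residue formula.

\emph{Residues for $r<s$.} Apply the previous case to $Z_n(t_2,t_1;z^{-1})$ and the root $-\al$. By Lemma \ref{ZH} we get the required formula with $zt_1^{r\al}$ in place of $zt_2^{s\al}$. These points are conjugate by \eqref{partner}, and both $Z$ and $P$ are $W$-invariant.
\end{proof}

\begin{prop}
The series $Z$ satisfies (Z2).
\end{prop}
\begin{proof}
Let $y=(t_1,z\xi^\rho)$. Then $u_\be$ is proportional to $\xi^{e(\be)}$, where $e$ is linear, $e(\al_i)=1$ for $i\ne0$, and $e(\al_0)=1-h<0$. Put $J^+=(x)_\infty J=\sum u_\be J_\be x^\be$.

By \eqref{rec} and induction, $J$ and $J^+$ have limits as $\xi\to0$. The limit of $J$ involves only $x^\be$ with $e(\be)\ge0$, and the limit of $J^+$ only those with $e(\be)\le0$. Hence
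\[
f:=\lim J\cdot\prod_{i\ne0}(x_i)_\infty=\frac{\lim J^+}{(x_0)_\infty}
\]
involves only $x^\be$ with $e(\be)=0$. For such $\be$ its coefficient $f_\be$ equals both $\lim J_\be$ and $u_\be\lim J_\be$. Since $u_\be\ne1$ for $\be\ne0$, we get $f=1$. Thus $\lim J(x,y)=\prod_{i\ne0}(x_i)_\infty^{-1}$.

For $q^{\La}/y$ the signs are reversed, and the same argument gives $\lim J(x,q^{\La}/y)=(x_0)_\infty^{-1}$. So the series whose coefficients define the $Z_n$ tends to $1$.
\end{proof}

This completes the proof of Theorem \ref{res}.

\begin{cor}\label{swap}
One has $Z(t_1,t_2;z)=Z(t_2,t_1;z)$.
\end{cor}
\begin{proof}
By \eqref{partner}, conditions (Z1)--(Z3) are symmetric in $t_1,t_2$. Apply Lemma \ref{unique}.
\end{proof}

\section{The blowup equations}\label{blowup}
Fix $0\le d\le h$. The generating series of the right hand side of Theorem \ref{main} is
\[
\widehat Z(z)=\sum_{k\in Q}L_k(z)\,U(zt_1^k)\,V(zt_2^k),
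\]
where
\begin{gather*}
U(z)=\sum_n(\fq t_1^{-d})^nZ_n(t_1,\tfrac{t_2}{t_1};z),\qquad
V(z)=\sum_n(\fq t_2^{-d})^nZ_n(\tfrac{t_1}{t_2},t_2;z),\\
L_k(z)=\frac{g_k(z)}{\E(N_k(z))},\qquad g_k(z)=\fq^{k^2/2}\bigl(z^k(t_1t_2)^{k^2/2}\bigr)^{-d}.
\end{gather*}
We denote the $k$-th summand by $X(z,k)$. The series $\widehat Z$ is $W$-invariant, and it is symmetric in $t_1,t_2$ by Corollary \ref{swap}. By Lemma \ref{unique}, it remains to prove (Z2) and (Z3) for $\widehat Z$.

\subsection{The limit}
\begin{lem}
The series $\widehat Z$ satisfies (Z2).
\end{lem}
\begin{proof}
The factors $U$ and $V$ tend to $1$, and $L_0=1$. Put $m_\ga=(k,\ga)$. By \eqref{Nk} and the identity $\sum_{\ga\in\Delta_+}m_\ga\ga=hk$, the order of vanishing of $L_k(z\xi^\rho)$ at $\xi=0$ is
\[
\sum_{\ga\in\Delta_+}(\ga,\rho)\Bigl(\frac{m_\ga(m_\ga+1)}2-\frac dh\,m_\ga\Bigr).
\]
Every summand is nonnegative, and it is positive when $|m_\ga|\ge2$. For $k\ne0$ such a root exists, because $Q$ contains no nonzero minuscule weight.
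\end{proof}

\subsection{The poles}
\begin{prop}
The series $\widehat Z$ satisfies (Z3).
\end{prop}
\begin{proof}
All poles of the summands lie on divisors $D_{\al,a,b}$ with $a,b\in\bZ$. We may change the sign of $(\al,a,b)$ and exchange $t_1,t_2$. So it suffices to treat $D_{\al,a,\pm b}$ with $a\ge1$, $b\ge0$, and $D_{\al,0,0}$.

Let $z_0$ be the generic point of $D_{\al,a,b}$, and put $z=z_0e^{-\ep\al/2}$. Then $1-z^\al t_1^at_2^b=\ep+O(\ep^2)$. For $k\in Q$ put
\[
c=a+b-(k,\al),\qquad\zeta=z_0t_1^k,\qquad\eta=z_0t_2^k .
\]
We use the following facts.
\begin{itemize}
\item The point $\zeta$ lies on the divisor $D_{\al,c,b}$ for the parameters $(t_1,t_2/t_1)$. The point $\eta$ lies on $D_{\al,a,c}$ for the parameters $(t_1/t_2,t_2)$. So $U$ can have a pole only if $bc>0$, and $V$ only if $ac>0$.
\item Let $a\ge1$. By \eqref{Nk}, the only characters in $N_k(z)$ that become trivial at $\ep=0$ are $e^{-\ep}$ and $e^{\ep}$. The first occurs once if $b\ge1$ and $c\le0$. The second occurs once if $b\ge0$ and $c<0$. Otherwise they do not occur.
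\item Replacing $k$ by $k+c\al$ replaces $c$ by $-c$.
\end{itemize}

\emph{The divisor $D_{\al,0,0}$.} Here $U$ and $V$ are regular, and $L_k$ has at most a simple pole. Since $\sigma_\al z_0=z_0$, the function $\widehat Z(z)$ is even in $\ep$. So it is regular.

\emph{Notation for $a\ge1$, $b\ge0$.} Put $z'=zt_2^{b\al}$ and $z_0'=z_0t_2^{b\al}$. The latter is the generic point of $D_{\al,a,-b}$. Consider the four summands
\[
X_1=X(z,k),\quad X_2=X(z,k+c\al),
\]
\[
X_3=X(z',k-b\al),\quad X_4=X(z',k+(c-b)\al).
\]
As $k$ runs over the vectors with $c\ge1$, the terms $X_1,X_2$ run over all summands of $\widehat Z(z)$ with $c\ne0$. The terms $X_3,X_4$ do the same for $\widehat Z(z')$. Write $L^j$, $g^j$, $N^j$ for the factors belonging to $X_j$. Substituting $z_0^\al=t_1^{-a}t_2^{-b}$ gives, at $\ep=0$,
\begin{equation}\label{mon}
\frac{g^2}{g^1}=(\fq t_1^{-d})^{bc}(\fq t_2^{-d})^{ac},\qquad
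\frac{\fq^{ab}g^3}{g^1}=(\fq t_1^{-d})^{bc},\qquad
\frac{\fq^{ab}g^4}{g^1}=(\fq t_2^{-d})^{ac}.
\end{equation}

Let $\zeta'=\zeta(t_2/t_1)^{b\al}$ and $\eta'=\eta t_2^{c\al}$. Denote by $U_+(\ep),U_-(\ep)$ the values of $U$ at $\zeta e^{-\ep\al/2}$ and $\zeta'e^{-\ep\al/2}$. Define $V_\pm(\ep)$ in the same way from $\eta,\eta'$. Let $P^1_\pm(\ep)$ and $P^2_\pm(\ep)$ be the values of $P$ at the same points, with the parameters of $U$ and $V$ respectively. Let $P^0_+(\ep)=P(z)$ and $P^0_-(\ep)=P(z')$.

By \eqref{partner} we have $\zeta t_1^{c\al}=\sigma_\al\zeta'$ and $\zeta't_1^{c\al}=\sigma_\al\zeta$. Since $\sigma_\al$ reverses the sign of $\ep$, the $W$-invariance of $U$ and $P$ gives
\begin{equation}\label{four}
\begin{aligned}
X_1&=L^1\,U_+(\ep)V_+(\ep),& N^1&=P^1_+(\ep)+P^2_+(\ep)-P^0_+(\ep),\\
X_2&=L^2\,U_-(-\ep)V_-(\ep),& N^2&=P^1_-(-\ep)+P^2_-(\ep)-P^0_+(\ep),\\
X_3&=L^3\,U_-(\ep)V_+(\ep),& N^3&=P^1_-(\ep)+P^2_+(\ep)-P^0_-(\ep),\\
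X_4&=L^4\,U_+(-\ep)V_-(\ep),& N^4&=P^1_+(-\ep)+P^2_-(\ep)-P^0_-(\ep).
\end{aligned}
\end{equation}
Put $K^j=P^j_-(0)-P^j_+(0)-1$. Whenever the corresponding pair of indices is positive, put
\[
R_0=\frac{\fq^{ab}}{\E(K^0)},\qquad R_1=\frac{(\fq t_1^{-d})^{bc}}{\E(K^1)},\qquad R_2=\frac{(\fq t_2^{-d})^{ac}}{\E(K^2)} .
\]

\emph{The case $b=0$.} The summands with $c=0$ are regular. For $c\ge1$, the function $U_+=U_-$ is regular, and $V_+(\ep)=R_2V_-(0)/\ep+O(1)$ by Theorem \ref{res}. At $\ep=0$ we have $N^2=N^1+K^2+1$, and the trivial character comes from $e^\ep$. With \eqref{mon} this gives $L^2=-R_2L^1(0)/\ep+O(1)$. So $X_1+X_2$ is regular, and $\widehat Z$ has no pole on $D_{\al,a,0}$.

\emph{The case $b\ge1$, $c=0$.} Here $\zeta'=\sigma_\al\zeta$, and $X_3$ is regular. At $\ep=0$ we have $U_+=U_-$ and $N^1=N^3+K^0+1$. The trivial character comes from $e^{-\ep}$. With \eqref{mon} we get
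\[
X_1=\frac{R_0X_3(0)}{\ep}+O(1).
\]

\emph{The case $b\ge1$, $c\ge1$.} The functions $L^1$, $\ep^2L^2$, $L^3$, $L^4$ are regular and nonzero at $\ep=0$. Let $\lambda_1,\dots,\lambda_4$ be their logarithmic derivatives there. At $\ep=0$, \eqref{four} gives
\[
N^2=N^1+K^1+K^2+2,\qquad N^3=N^1+K^1-K^0,\qquad N^4=N^1+K^2-K^0 .
\]
We also have $(1-e^\ep)(1-e^{-\ep})=-\ep^2+O(\ep^4)$. Put $L=L^1(0)$. Then \eqref{mon} yields
\[
(\ep^2L^2)(0)=-R_1R_2L,\qquad R_0L^3(0)=R_1L,\qquad R_0L^4(0)=R_2L .
\]
The ratio $g^1g^4/g^2g^3$ does not depend on $\ep$. Moreover,
\[
N^1-N^2-N^3+N^4=P^1_+(\ep)+P^1_+(-\ep)-P^1_-(\ep)-P^1_-(-\ep)
\]
is even in $\ep$. Hence $L^1L^4/(\ep^2L^2\cdot L^3)$ is even, and
\begin{equation}\label{lambda}
\lambda_1-\lambda_2=\lambda_3-\lambda_4 .
\end{equation}

By Theorem \ref{res} we can write
\begin{align*}
U_-&=u+\ep u_1+O(\ep^2),& U_+&=R_1u/\ep+u_0+O(\ep),\\
V_-&=v+\ep v_1+O(\ep^2),& V_+&=R_2v/\ep+v_0+O(\ep).
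\end{align*}
Substitute these into \eqref{four}. The double poles in $X_1+X_2$ cancel, and so do the simple poles in $X_3+X_4$. With $C=R_1uv_0+R_2u_0v+R_1R_2(u_1v-uv_1)$, what remains is
\begin{align*}
X_1+X_2&=\frac L\ep\bigl(C+R_1R_2(\lambda_1-\lambda_2)uv\bigr)+O(1),\\
R_0(X_3+X_4)&=L\bigl(C+R_1R_2(\lambda_3-\lambda_4)uv\bigr)+O(\ep).
\end{align*}
The two brackets are equal by \eqref{lambda}.

Now sum the last two cases over $k$. We find that $\widehat Z$ is regular on $D_{\al,a,-b}$, and that $\widehat Z(z)=R_0\widehat Z(z_0')/\ep+O(1)$ on $D_{\al,a,b}$. This is (Z3).
\end{proof}

Lemma \ref{unique} now gives $\widehat Z=Z$, which proves Theorem \ref{main}.

\subsection{The recursion}
\begin{cor}\label{KS}
For $n\ge1$ one has
\begin{multline*}
(1-t_1^n)(1-t_2^n)\,Z_n(t_1,t_2;z)\\
=\sum_{\substack{k^2/2+n_1+n_2=n\\ n_1,n_2<n}}
\frac{(1-t_1^n/M)(1-t_2^n/M)}{\E(N_k(z))}\,
Z_{n_1}(t_1,\tfrac{t_2}{t_1};zt_1^k)\,Z_{n_2}(\tfrac{t_1}{t_2},t_2;zt_2^k).
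\end{multline*}
In particular, the monopole formula is the only solution of the blowup equations with $Z_0=1$.
\end{cor}
\begin{proof}
Since $h\ge2$, Theorem \ref{main} holds for $d=0,1,2$. Add these equations with the coefficients $1$, $-t_1^n-t_2^n$ and $(t_1t_2)^n$. The terms with $n_1=n$ or $n_2=n$ have $M=t_1^n$ or $M=t_2^n$, so they drop out.
\end{proof}

Up to normalization, this is the recursion of \cite{KS}.

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_2$, $n=1$ and $u=z^\al$. Then
\[
\E(N_\al)=(1-qu)(1-u^{-1})(1-u^{-1}t_1^{-1})(1-u^{-1}t_2^{-1}),
\]
and Corollary \ref{KS} gives
\begin{align*}
(1-t_1)(1-t_2)Z_1&=\frac1{(1-qu)(1-u^{-1})}+\frac1{(1-qu^{-1})(1-u)}\\
&=\frac{1+q}{(1-qu)(1-qu^{-1})}.
\end{align*}
Thus $Z_1$ is the character of the functions on $\bC^2\times\bC^2/\{\pm1\}$.
\end{example}

\end{document}
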